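# Global uniqueness and Lipschitz stability in three-dimensional Compton scattering tomography with attenuation and multiple scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Webber and Lionheart proposed to recover an electron density from the spectra recorded by one source–detector pair rotating on a sphere. They proved uniqueness for the linear model, which neglects attenuation and multiple scattering. We treat the full nonlinear model in the same geometry, with one source energy, unknown attenuation and all orders of scattering. One sufficiently compact backscatter scan determines every density in a given bounded set of $C^2$, with Lipschitz stability, however optically thick the object is. We also give two explicit reconstruction formulas. Finally, we prove generic global uniqueness for scanners of any radius, in both the forward and the backscatter geometry.

## 1. Introduction

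### 1.1 The problem

An isotropic monochromatic point source sits at $s=\varepsilon\xi$ and an isotropic energy-resolving point detector at $d=-\varepsilon\xi$. The radius $\varepsilon>0$ is fixed and $\xi$ ranges over $S^2$.

The electron density $f$ is supported in a compact convex set $K\subset\mathbb R^3_+=\{x\cdot e_3>0\}$ with nonempty interior. The half-space condition is that of [WL], where it excludes the odd functions that form the kernel of the linear problem. We assume that $K$ misses the sphere $\varepsilon S^2$. Then $K$ lies inside the sphere (the *interior*, or spindle, case) or outside it (the *exterior*, or apple, case).

We measure energy by the increase $t$ of the photon's wavelength, in units of the Compton wavelength. Scattering through an angle $\omega$ adds $1-\cos\omega$ to $t$. Let $\sigma(t)f$ be the attenuation coefficient, and let $\kappa(t,t')$ be the differential cross section for scattering from $t$ to $t'$. The Klein–Nishina cross sections are smooth and positive, and $\sigma$ is strictly increasing. We use only these properties.

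Write $I_f(a,b)$ for the integral of $f$ over the segment $[a,b]$. For a path $x_0=s,x_1,\dots,x_n,x_{n+1}=d$, let $\theta_i$ be the direction of $x_{i+1}-x_i$, and put
$$t_0=0,\qquad t_i=t_{i-1}+1-\theta_{i-1}\cdot\theta_i .$$
The spectrum of photons scattered $n$ times is the measure $G_n(f;\xi)$ given by
$$\langle G_n(f;\xi),\phi\rangle=\int_{K^n}\phi(t_n)\prod_{i=1}^n\kappa(t_{i-1},t_i)f(x_i)\prod_{i=0}^n\frac{e^{-\sigma(t_i)I_f(x_i,x_{i+1})}}{|x_{i+1}-x_i|^2}\,dx_1\cdots dx_n. \tag{1}$$
The data are $G(f)=\sum_{n\ge1}G_n(f)$, the collision expansion of the scattered flux for the linear Boltzmann equation. Its convergence is checked in Section 3. The individual terms are not observable. Both $f$ and $G(f)$ depend on three variables, so the problem is formally determined.

### 1.2 Previous results

For the linear single-scattering model, Webber and Lionheart [WL] proved injectivity. Webber and Holman [WH1] reduced the transform to one over cylinders and showed that it is a Fourier integral operator of order $-1$ with blowdown singularities. Other linear geometries are treated in [CT+] and [WQ].

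Rigaud [R] showed that a linear approximation of double scattering is smoother than single scattering, and used this to recover contours. Higher orders were left as a conjecture there. See also [KR].

The closest nonlinear uniqueness theorem I know is due to Webber and Holman [WH2]. It concerns single scattering in two dimensions, with collimated detectors and a smoothed attenuation factor. It recovers the shape of an object, and its density if that is constant.

Global uniqueness for the transport equation, as in Choulli and Stefanov [CS], uses overdetermined data that resolve directions and contain the transmitted rays. Such data are unavailable here, although we borrow the idea of separating orders of scattering by their regularity. I know of no earlier uniqueness theorem for (1).

### 1.3 New results

Let $\mathcal F_M$ be the set of real $f\in C^2(\mathbb R^3)$ supported in $K$ with $\|f\|_{C^2}\le M$. Let $E\subset(0,2)$ be the single-scattering energy window, defined in Section 2. For a function $u(\xi,t)$ put
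$$\|u\|_*=\varepsilon\|u\|_{L^2(S^2\times E)}+\varepsilon^3\|\partial_tu\|_{L^2(S^2\times E)}.$$
These powers of $\varepsilon$ match the scale of the data. For small $\varepsilon$, the window has length of order $\varepsilon^2$ and $G_1$ has size of order $\varepsilon^{-2}$.

**Theorem 1 (one scan).** *For every $K$ and $M$ there are $\varepsilon_0,C>0$ such that, for each $\varepsilon\le\varepsilon_0$,*
$$\|f-\tilde f\|_{L^2}\le C\,\|G(f)-G(\tilde f)\|_*\qquad\text{for all }f,\tilde f\in\mathcal F_M .$$
*Such an estimate also holds for every radius, in the interior and exterior cases, if $M\le M_0(K,\varepsilon)$.*

The first statement has no smallness or genericity condition on the densities, and no transmitted ray is measured.

For the next theorem put
$$c=\sigma(0)+\sigma(2),\qquad F(x)=f(x)e^{-cI_f(0,x)},\qquad F^*(y)=|y|^{-2}F(y/|y|^2).$$
Let $\mathsf F$ be the Funk transform, which takes the mean over the great circle orthogonal to $\xi$. Let $J_0$ be the Bessel function, and write $\widehat H(\eta)=\int e^{-iy\cdot\eta}H(y)\,dy$.

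**Theorem 2 (explicit reconstruction).**

*(a) Let $f\in L^\infty(K)$. For all $\xi\in S^2$ and $k\ge0$,*
$$\lim_{\varepsilon\to0}\int_{[2-\varepsilon,2]}J_0\Big(\frac k\varepsilon\sqrt{1-t/2}\Big)\,G(f;\xi)(dt)=\kappa(0,2)\,\mathsf F\big[\widehat{F^*}(k\,\cdot)\big](\xi).$$
*Funk and Fourier inversion give $F$, and then $f=F/(1-cI_F(0,\cdot))$. Hence scans with any sequence of radii tending to zero determine every bounded measurable density.*

*(b) Let $f\in C^2$, and take any radius in the exterior case. The spectrum has one-sided limits at $t=2$, and*
$$G(f;\xi)(2-)-G(f;\xi)(2+)=\frac{\pi\kappa(0,2)}{2c\,\varepsilon^2}\Big(1-e^{-c\int_0^\infty f(\ell\xi)\,d\ell}\Big).$$
*Hence scans of one fixed radius, about any infinite set of centres sufficiently close to $0$, determine $f$.*

Part (b) says that the backscatter edge contains an exact transmission radiograph of the object.

For an integer $r\ge2$, let $\mathcal P^r$ be the complete metric space of nonnegative $C^r$ functions supported in $K$.

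**Theorem 3 (one scan of any radius).** *Fix any radius, in the interior or exterior case. There is a dense $G_\delta$ set $\mathcal G\subset\mathcal P^r$ with the following property. If $f\in\mathcal G$, $\tilde f\in\mathcal P^r$ and $G(f)=G(\tilde f)$ on $S^2\times(0,2)$, then $f=\tilde f$.*

The competitor $\tilde f$ need not be generic, small or close to $f$.

**Convention.** Constants $C$ depend only on $K,\sigma,\kappa$ and on upper bounds for $M$, $\varepsilon$ and $1/\operatorname{dist}(K,\varepsilon S^2)$. In particular they are uniform as $\varepsilon\to0$ and as $M\to0$.

## 2. The geometry of single scattering

Following [WH1], put
$$y(x)=\frac{x}{\big||x|^2-\varepsilon^2\big|},\qquad p(x,\xi)=|y(x)\times\xi|,\qquad P=\max_K|y|.$$
The map $y$ is a diffeomorphism of $K$ into $\mathbb R^3_+$. Both $|y|$ and the absolute value of its Jacobian lie between $1/C$ and $C$.

We have $(x-s)\cdot(x-d)=|x|^2-\varepsilon^2$ and $|(x-s)\times(x-d)|=2\varepsilon|x\times\xi|$. Hence
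$$|x-s|^2|x-d|^2=(|x|^2-\varepsilon^2)^2(1+4\varepsilon^2p^2).$$
A photon scattered once, at $x$, therefore has shift
$$\Phi(x,\xi)=1+\frac{|x|^2-|s|^2}{|x-s||x+s|}=T(p),\qquad T(p)=1\pm(1+4\varepsilon^2p^2)^{-1/2}.$$
The sign is $+$ in the exterior case and $-$ in the interior case. Set $E=T((0,2P))$, and
$$w_f(x,s)=e^{-\sigma(0)I_f(s,x)-\sigma(\Phi)I_f(-s,x)},\qquad W_f(x,s)=\frac{w_f(x,s)}{(|x|^2-|s|^2)^2}.$$
Then
$$\langle G_1(f;\xi),\phi\rangle=\int\phi(\Phi)\,\frac{\kappa(0,\Phi)}{1+4\varepsilon^2p^2}\,W_f(x,s)f(x)\,dx. \tag{2}$$
For $f\in C^2$, the density of $G_1$ at $T(p)$ is a smooth function of $p^2$ times the mean of a $C^2$ function on $\xi^\perp$ over the circle of radius $p$. It is therefore $C^1$ in $p^2$, and so $C^1$ in $t\in\overline E$.

We record two facts about rays from a point $a\in\{s,d\}$. Let $\theta=(z-a)/|z-a|$. First, polar coordinates about $a$ give
$$\int A(x)I_h(a,x)\,dx=\int h(z)\int_0^\infty A(z+\ell\theta)\Big(1+\frac{\ell}{|z-a|}\Big)^2d\ell\,dz. \tag{3}$$
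Second, since $a$ is parallel to $\xi$, the points $x$ of the ray satisfy
$$p(x,\xi)=\frac{|\theta\times\xi|}{|\lambda(x)|},\qquad \lambda(x):=\frac{|x|^2-|a|^2}{|x-a|}=|x-a|+2a\cdot\theta. \tag{4}$$

## 3. Multiple scattering is smoother, to all orders

Fix $z\in K$ and let $e=(d-z)/|d-z|$. For $\eta\in S^2$ and $\ell\ge0$ put
$$x=z+\ell\eta,\qquad \eta'=\frac{d-x}{|d-x|},\qquad\psi(\ell,\eta)=1-\eta\cdot\eta',\qquad\beta=|\eta\times e|.$$
Wherever $x\in K$,
$$\partial_\ell\psi=\beta^2q,\quad q=\frac{|d-z|^2}{|d-x|^3},\qquad\qquad|\nabla_\eta\psi|\le C\beta. \tag{5}$$
The identity follows by differentiation. The inequality holds because variations of $\eta$ and $\eta'$ are orthogonal to $\eta$ and $\eta'$ respectively, and $|\eta\times\eta'|=\beta|d-z|/|d-x|$. The functions $q$ and $1/q$ have bounded derivatives.

**Lemma 4.** *Let $\theta\in S^2$, $\gamma=|\theta\times e|$ and $\Psi=1-\theta\cdot\eta+\psi$. Let $A\in C^2([0,\infty)\times S^2)$ vanish unless $z+\ell\eta\in K$. Then, with $\langle\tau\rangle=1+|\tau|$,*
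$$\Big|\int_{S^2}\int_0^\infty e^{i\tau\Psi}A\,d\ell\,d\eta\Big|\le C\|A\|_{C^2}\min\big(\langle\tau\rangle^{-4/5},\ \langle\tau\rangle^{-8/5}\gamma^{-4/3}\big).$$

*Proof.* We may assume $\|A\|_{C^2}=1$ and $\tau\ge1$. By (5), one integration by parts bounds the $\ell$-integral by
$$C\min\big(1,(\tau\beta^2)^{-1}\big). \tag{6}$$
Since $\beta^{-8/5}$ is integrable on $S^2$, the first bound follows.

We will also bound the integral by $C\tau^{-2}\gamma^{-2}$. The second bound of the lemma is the geometric mean of these two, with weights $1/3$ and $2/3$.

Fix a small constant $\delta$. Take a cutoff $\chi(\eta)$ equal to $1$ for $\beta\le\delta\gamma$ and to $0$ for $\beta\ge2\delta\gamma$, with $|\nabla^j\chi|\le C\gamma^{-j}$.

On the support of $\chi A$, (5) gives
$$|\nabla_\eta\Psi|\ge|\theta\times\eta|-C\beta\ge\gamma-C'\beta\ge\gamma/2 .$$
Each integration by parts in $\eta$ gains a factor $C/(\tau\gamma^2)$, and the support has area at most $C\gamma^2$. Two integrations bound this part by $C\tau^{-2}\gamma^{-2}$.

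On the support of $1-\chi$, two integrations by parts in $\ell$ give
$$\int_0^\infty e^{i\tau\Psi}A\,d\ell=\frac{iA(0,\eta)}{\tau\beta^2q(0,\eta)}\,e^{i\tau(2-\eta\cdot(\theta+e))}+O(\tau^{-2}\beta^{-4}).$$
The error integrates over $\{\beta\ge\delta\gamma\}$ to $O(\tau^{-2}\gamma^{-2})$. It remains to show that
$$B=\int b(\eta)e^{-i\tau\eta\cdot(\theta+e)}d\eta=O(\tau^{-1}\gamma^{-2})$$
whenever $|b|\le C(\beta+\gamma)^{-2}$ and $|\nabla b|\le C(\beta+\gamma)^{-3}$. Note that $\int|\nabla b|\le C/\gamma$.

Let $m=(\theta+e)/|\theta+e|$. Integration by parts in the polar angle about $m$ gives
$$|B|\le\frac{C}{\tau|\theta+e|}\Big[|b(m)|+|b(-m)|+\int\frac{|\nabla b|}{|\eta\times m|}\,d\eta\Big].$$
If $\theta\cdot e\ge0$, then $|\theta+e|\ge1$, and splitting the integral at $|\eta\times m|=\gamma$ bounds the bracket by $C\gamma^{-2}$.

If $\theta\cdot e<0$, the angle between $m$ and $e$ lies between $\pi/4$ and $\pi/2$. Then $b$ and $\nabla b$ are bounded on fixed neighbourhoods of $\pm m$, so the bracket is at most $C/\gamma$. Since $|\theta+e|\ge\gamma$, the bound follows again. ∎

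Let $G_n'(f)h=\frac{d}{d\alpha}G_n(f+\alpha h)|_{\alpha=0}$ and $G'_{\ge2}=\sum_{n\ge2}G_n'$. Fix $\zeta\in C_c^\infty((-1,4))$ equal to $1$ on $[0,3]$.

**Proposition 5.** *Let $f\in\mathcal F_M$, and let $h$ be continuous and supported in $K$. Then $R(\xi,\tau)=\langle G'_{\ge2}(f;\xi)h,\zeta e^{i\tau t}\rangle$ satisfies*
$$|R|\le CM\langle\tau\rangle^{-4/5}\|h\|_{L^1},\qquad |R|\le CM\langle\tau\rangle^{-8/5}\int\frac{|h(x)|\,dx}{(\varepsilon|x\times\xi|)^{4/3}}. \tag{7}$$
*Consequently,*
$$\|\zeta G'_{\ge2}(f)h\|_{L^2_\xi L^2_t}\le CM\|h\|_{L^2},\qquad\|\zeta G'_{\ge2}(f)h\|_{L^2_\xi H_t^{21/20}}\le CM\varepsilon^{-4/3}\|h\|_{L^2}. \tag{8}$$

Thus multiple scattering gains more than the one derivative gained by single scattering.

*Proof.* The kernel $|x\times\xi|^{-4/3}$ has bounded integrals in $x\in K$ and in $\xi\in S^2$. So (8) follows from (7) by Schur's test and Plancherel's theorem.

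Differentiating (1) gives $2n+1$ terms. In each, either a factor $f(x_j)$ is replaced by $h(x_j)$, or a factor $-\sigma(t_i)I_h(x_i,x_{i+1})$ is inserted. Call that vertex or segment *marked*. We integrate by parts only in variables that leave the argument of $h$ fixed.

*Case A: the mark belongs to the subpath $x_0,\dots,x_{n-1}$.* Write $x_n=x_{n-1}+\ell\eta$, so that $|x_n-x_{n-1}|^{-2}dx_n=d\ell\,d\eta$. Then $t_n=t_{n-2}+\Psi$, with $z=x_{n-1}$ and $\theta=\theta_{n-2}$.

Set aside the factor $h(x_j)$ or $I_h$, and the factors $|x_{i+1}-x_i|^{-2}$ with $i\le n-2$. The remaining amplitude contains $f(x_n)$, has $C^2$ norm at most $MC^n$ in $(\ell,\eta)$, and vanishes unless $t_{n-2}\le4$. Moreover,
$$1_{\{t_{n-2}\le4\}}\le e^{4n}\prod_{i=1}^{n-2}Q(\theta_{i-1},\theta_i),\qquad Q(\theta,\theta')=e^{-n(1-\theta\cdot\theta')}\le1,\qquad\int Q\,d\theta'\le\frac{2\pi}n. \tag{9}$$
Put $\omega_0(x,\theta)=|\theta\times(d-x)|^{-4/3}$. Lemma 4 bounds the term by $MC^n\langle\tau\rangle^{-8/5}$ times
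$$\int_{K^{n-1}}\mathfrak m\ \omega_0(x_{n-1},\theta_{n-2})\prod_{i=1}^{n-2}Q(\theta_{i-1},\theta_i)\prod_{i=0}^{n-2}\frac{dx_{i+1}}{|x_{i+1}-x_i|^2}, \tag{10}$$
where $\mathfrak m$ is $|h(x_j)|$ or $I_{|h|}(x_{j-1},x_j)$ for some $1\le j\le n-1$.

To estimate (10), let $\rho_1(x,\cdot)$ be $|x-s|^{-2}$ times the unit mass at $(x-s)/|x-s|$. With $\ell\ge0$ and all spatial arguments restricted to $K$, define
$$\rho_{j+1}(x,\theta)=\iint Q(\theta',\theta)\,\rho_j(x-\ell\theta,\theta')\,d\theta'd\ell,$$
$$\omega_{j+1}(x,\theta)=\iint Q(\theta,\theta')\,\omega_j(x+\ell\theta',\theta')\,d\ell\,d\theta'.$$
We have $\omega_0(x+\ell\theta,\theta)=\omega_0(x,\theta)$, and both $\omega_0$ and $\rho_1$ have bounded integrals in $\theta$. Hence $\rho_2,\omega_1\le C$. By (9),
$$\rho_j\le C^jn^{2-j}\quad(j\ge2),\qquad\omega_j\le C^jn^{1-j}\quad(j\ge1).$$
For a marked vertex, (10) equals $\iint|h(x)|\,\rho_j\,\omega_{n-1-j}\,d\theta\,dx$. For a marked segment, $\omega_{n-1-j}(x,\theta)$ is replaced by $\int\omega_{n-1-j}(x+\ell\theta,\theta)\,d\ell$.

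If $n\ge3$, one of the two factors is bounded and the other is integrable in $\theta$. So (10) is at most $C^nn^{4-n}\|h\|_{L^1}$. If $n=2$, we use $|\theta_0\times(d-x)|=2\varepsilon|x\times\xi|/|x-s|$ to bound (10) by $C\int|h|(\varepsilon|x\times\xi|)^{-4/3}dx$.

These bounds are summable over $n$ and the marks, and $\varepsilon|x\times\xi|\le C$. This gives the second estimate in (7) for these terms. Taking $\omega_0=1$ gives the first.

*Case B: the mark belongs to the subpath $x_2,\dots,x_{n+1}$.* The total shift $t_n$ is unchanged when the path is reversed. Repeat Case A on the reversed path, with $x_1=x_2+\ell\eta$. Every $t_i$ with $i\geq1$ now depends on $(\ell,\eta)$, with bounded derivatives. The amplitude has $O(n)$ factors, so its $C^2$ norm is still at most $MC^n$.

*Case C: $n=2$ and the middle segment is marked.* This is the only remaining term. Let $x$ be the argument of $h$, and write $x_1=x-\ell\eta$, $x_2=x+\ell'\eta$. The measure $|x_1-x_2|^{-2}dx_1dx_2$, times arc length in $x$, becomes $dx\,d\eta\,d\ell\,d\ell'$.

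The phase is the sum of a function of $\ell$ and a function of $\ell'$. Each is of the form (5), the first with $s$ in place of $d$. Integrating by parts at most once in each variable bounds the $(\ell,\ell')$-integral by
$$CM\prod_{a\in\{s,d\}}\min\big(1,(\langle\tau\rangle\beta_a^2)^{-1}\big),\qquad\beta_a=\frac{|\eta\times(a-x)|}{|a-x|}.$$
Either factor alone gives the first estimate in (7).

For the second, note that $\beta_s+\beta_d$ is at least the sine of the angle between $s-x$ and $d-x$. Thus $\max_a\beta_a\ge\varepsilon|x\times\xi|/C$. Bound the factor with the larger $\beta_a$ by $(\langle\tau\rangle\beta_a^2)^{-2/3}$, and the other by $(\langle\tau\rangle\beta_a^2)^{-14/15}$. The exponents add up to $8/5$, and $\beta_a^{-28/15}$ is integrable in $\eta$. ∎

Two simpler estimates hold for all $f\in L^\infty(K)$, with constants depending on $\|f\|_\infty$. By (9), the total variation of $G_n$ on $[0,4]$ is at most $C^nn^{-n}$. The same argument works on any bounded interval, so the series $G$ converges.

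Also, for an interval $\Delta\subset[0,4]$, (5) shows that $\{\ell:x_n\in K,\ t_n\in\Delta\}$ has measure at most $C\min(1,|\Delta|/\beta^2)$. Integrating as in Case A gives
$$|G_{\ge2}(f;\xi)|(\Delta)\le C|\Delta|^{4/5}. \tag{11}$$

## 4. Proof of Theorem 1

### 4.1 The cylinder transform

For compactly supported $H\in L^2(\mathbb R^3)$ define
$$\mathcal BH(\xi,k)=\int J_0(k|y\times\xi|)H(y)\,dy=\mathsf F[\widehat H(k\,\cdot)](\xi). \tag{12}$$
The equality is the integral representation of $J_0$. A relation between the Funk transform and a larger family of cylinders is used in [JT].

Let $\Pi_l$ be the projection onto spherical harmonics of degree $l$. On these, $\mathsf F$ acts as the Legendre value $P_l(0)$. It vanishes for odd $l$, and $|P_l(0)|\asymp(1+l)^{-1/2}$ for even $l$. Define
$$\|U\|_Y^2=\int_0^\infty\sum_l\min(1+l,1+k)\,\|\Pi_lU(\cdot,k)\|^2_{L^2(S^2)}\,k^2dk.$$

**Lemma 6.** *(a) If $H$ is supported in $\mathbb R^3_+\cap\{|y|\le R\}$, then $\|H\|_{L^2}\le C_R\|\mathcal BH\|_Y$.*

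*(b) If $\|b(y,\cdot)\|_{C^2(S^2)}\le1$ for all $y$, then*
$$\Big\|\int J_0(k|y\times\xi|)\,b(y,\xi)H(y)\,dy\Big\|_Y\le C\|H\|_{L^2}.$$

*Proof.* (a) The even part $H_e$ satisfies $\mathcal BH_e=\mathcal BH$ and $\|H_e\|^2=\|H\|^2/2$. Put $A_l(k)=\|\Pi_l\widehat{H_e}(k\,\cdot)\|^2$, which vanishes for odd $l$. Then
$$\int\sum_lA_l\,k^2dk=\|\widehat{H_e}\|^2,\qquad\int\sum_l\frac{l(l+1)}{k^2}A_l\,k^2dk\le\|\nabla\widehat{H_e}\|^2\le R^2\|\widehat{H_e}\|^2.$$
So the region $l\le2Rk$ carries at least three quarters of the first integral. In that region, for even $l$, we have $\min(1+l,1+k)P_l(0)^2\ge1/C_R$.

(b) Use the larger norm $\|U\|_{Y'}^2=\int\|U(\cdot,k)\|^2_{H^{1/2}(S^2)}k^2dk$. By (12), $\mathcal B:L^2\to Y'$ is bounded.

After a partition of unity on $S^2$, expand $b$ in a Fourier series in a chart:
$$b=\sum_{j\in\mathbb Z^2}b_j(y)e_j(\xi),\qquad\sum_j\langle j\rangle^4|b_j(y)|^2\le C.$$
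Here $e_j$ is an exponential times a fixed cutoff. By interpolation, multiplication by $e_j$ has norm at most $C\langle j\rangle^{1/2}$ on $H^{1/2}$. The required norm is therefore at most
$$C\sum_j\langle j\rangle^{1/2}\|b_jH\|\le C\Big(\sum_j\langle j\rangle^{-3}\Big)^{1/2}\Big(\int\sum_j\langle j\rangle^4|b_j|^2|H|^2\Big)^{1/2}\le C\|H\|.\qquad∎$$

### 4.2 Normalizing the data

Fix a smooth $\chi_0(p)$ equal to $1$ on $[0,P]$ and supported in $[0,2P)$. With $p=T^{-1}(t)$, set
$$\mathcal Nu(\xi,k)=\int_EJ_0(kp)\,\chi_0(p)\,\frac{1+4\varepsilon^2p^2}{\kappa(0,t)}\,u(\xi,t)\,dt.$$
We have $|T'(p)|=4\varepsilon^2p(1+4\varepsilon^2p^2)^{-3/2}$. So $\mathcal Nu(\xi,\cdot)$ is the two-dimensional Fourier transform of a radial function $g=\varepsilon^2b(p)u(\xi,T(p))$, where $b$ is supported in $[0,2P)$ and $|b|+|b'|\le C$.

Since $k^2(1+k)\le2k(1+k^2)$ and $|dt|\asymp\varepsilon^2p\,dp$, Plancherel's theorem gives
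$$\|\mathcal Nu\|_Y\le C\|g\|_{L^2_\xi H^1(\mathbb R^2)}\le C\|u\|_*. \tag{13}$$

Let $h=f-\tilde f$ and $f_\alpha=\tilde f+\alpha h$, which lies in $\mathcal F_M$ for $0\le\alpha\le1$. Write $G(f)-G(\tilde f)=u_1+u_2$, where
$$u_1=\int_0^1G_1'(f_\alpha)h\,d\alpha,\qquad u_2=\int_0^1G_{\ge2}'(f_\alpha)h\,d\alpha.$$
By (8),
$$\|u_2\|_*\le CM(\varepsilon+\varepsilon^{5/3})\|h\|\le C\varepsilon M\|h\|. \tag{14}$$

### 4.3 Attenuation acts by dilations

Differentiating (2) produces a term with $h(x)$ and two terms with $I_h(a,x)$, $a=\pm s$. Apply (3) to the latter two, and replace $\ell$ by $\nu=\lambda(x)/\lambda(z)$. By (4),
$$x=X_a:=z+(\nu-1)\frac{|z|^2-|s|^2}{|z-a|^2}(z-a),\qquad p(x,\xi)=\frac{p(z,\xi)}{\nu},\qquad|d\ell|=|\lambda(z)|\,d\nu.$$
For $x,z\in K$, the variable $\nu$ lies in an interval $\mathcal I$. We may take $\mathcal I=[1,C]$ in the exterior case and $\mathcal I=[1/C,1]$ in the interior case. With $p=p(z,\xi)$, we obtain the exact identity
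$$\mathcal Nu_1=\int J_0(kp)\,W(z,s)h(z)\,dz-\int_{\mathcal I}\int J_0(kp/\nu)\,V(z,s,\nu)h(z)\,dz\,d\nu. \tag{15}$$
Here $W=\int_0^1W_{f_\alpha}d\alpha$ lies between $1/C$ and $C$, and
$$V=\sum_{a=\pm s}\frac{\big||z|^2-|s|^2\big|\,|X_a-a|^2}{|z-a|^3}\int_0^1(\sigma_af_\alpha W_{f_\alpha})(X_a,s)\,d\alpha,$$
with $\sigma_s=\sigma(0)$ and $\sigma_{-s}=\sigma(\Phi)$. The product $\sigma_af_\alpha W_{f_\alpha}$ is extended by zero off $K$, and remains $C^2$.

These formulas make sense for $s\in\mathbb R^3$ near $\varepsilon S^2$. There, both $W-(|z|^2-|s|^2)^{-2}$ and $V$ have $C^2$ norm at most $CM$ in $s$. On the sphere $s=\varepsilon\xi$, the subtracted term does not depend on $\xi$, and every $\xi$-derivative carries a factor $\varepsilon$. Hence, with $s_0=\varepsilon e_3$,
$$\|W(z,\varepsilon\,\cdot)-W(z,s_0)\|_{C^2(S^2)}+\|V(z,\varepsilon\,\cdot,\nu)-V(z,s_0,\nu)\|_{C^2(S^2)}\le C\varepsilon M.$$

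Change variables to $y=y(z)$, and define
$$H(y)\,dy=W(z,s_0)h(z)\,dz,\qquad v_\nu(y)=\frac{V(z,s_0,\nu)}{W(z,s_0)},\qquad\mathcal VH(y)=\int_{\mathcal I}\nu^3(v_\nu H)(\nu y)\,d\nu.$$
Replacing $s$ by $s_0$ in the weights of (15) gives exactly $\mathcal B(H-\mathcal VH)$. The dilations $k\mapsto k/\nu$, $\nu\in\mathcal I$, are uniformly bounded on $Y$. So Lemma 6(b) yields
$$\|\mathcal Nu_1-\mathcal B(H-\mathcal VH)\|_Y\le C\varepsilon M\|h\|. \tag{16}$$

### 4.4 Conclusion

The operator $\mathcal V$ need not be small, but it is of Volterra type. Since $|v_\nu|\le C$, for every real $\mu$ we have
$$\big\||y|^\mu\mathcal VH\big\|\le C\int_{\mathcal I}\nu^{3/2-\mu}d\nu\ \big\||y|^\mu H\big\|.$$
The interval $\mathcal I$ lies on one side of $1$. So a large $|\mu|$, with the appropriate sign, makes the factor on the right at most $1/2$.

Both $H$ and $\mathcal VH$ are supported in $\mathbb R^3_+\cap\{1/C\le|y|\le C\}$, where the weighted and unweighted norms are equivalent. Therefore $\|H\|\le C\|H-\mathcal VH\|$.

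Combining this with Lemma 6(a), (16), (13) and (14), we get
$$\|h\|\le C\|\mathcal B(H-\mathcal VH)\|_Y\le C\|G(f)-G(\tilde f)\|_*+C\varepsilon M\|h\|.$$
The last term is absorbed when $C\varepsilon M\le1/2$. Since $C$ is uniform as $\varepsilon\to0$ and as $M\to0$, both statements of Theorem 1 follow. ∎

## 5. Proof of Theorem 2

**(a)** By (11), multiple scattering contributes $O(\varepsilon^{4/5})$ to the integral. For small $\varepsilon$, the measure $G_1$ is supported in $[2-\varepsilon,2]$. Uniformly on $K$,
$$\varepsilon^{-1}\sqrt{1-\Phi/2}\to|x\times\xi|/|x|^2.$$
Also $I_f(a,\cdot)\to I_f(0,\cdot)$ in $L^1(K)$ as $a\to0$. This is clear for continuous $f$, and it extends because the operators $f\mapsto I_f(a,\cdot)$ are uniformly bounded on $L^1(K)$, by (3). So (2) shows that the limit is
$$\kappa(0,2)\int J_0\Big(k\frac{|x\times\xi|}{|x|^2}\Big)\frac{F(x)}{|x|^4}\,dx=\kappa(0,2)\,\mathcal BF^*(\xi,k).$$
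By (12), this is the stated formula.

The Funk transform is injective on even functions, so we recover the even part of $F^*$. Twice its restriction to $\mathbb R^3_+$ is $F^*$. Finally, integration along rays gives $cI_F(0,x)=1-e^{-cI_f(0,x)}$, which is the formula for $f$.

**(b)** We have $G_{\ge2}(f)=\int_0^1G_{\ge2}'(\alpha f)f\,d\alpha$. By (7), the Fourier transform of $\zeta G_{\ge2}(f;\xi)$ is integrable for every $\xi$. Hence $G_{\ge2}$ has a continuous density near $t=2$.

The density of $G_1$ vanishes for $t>2$ and is continuous on $\overline E$. The jump is therefore $\lim_{\delta\downarrow0}\delta^{-1}G_1([2-\delta,2])$.

Since $2-T(p)\sim2\varepsilon^2p^2$ as $p\to0$, the set $\{\Phi\ge2-\delta\}$ is a thin tube about the axis $\mathbb R\xi$. Its cross section at $x$ has area asymptotic to $\pi\delta(|x|^2-\varepsilon^2)^2/(2\varepsilon^2)$. On the axis, $w_f=e^{-cI_f(0,x)}$. By (2), the jump equals
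$$\frac{\pi\kappa(0,2)}{2\varepsilon^2}\int_0^\infty F(\ell\xi)\,d\ell,$$
and the identity for $I_F$ above gives the stated value.

The last assertion is the classical uniqueness theorem for cone-beam data [HSSW]. We include the short proof. Suppose that $h$ has zero integrals along all rays from distinct points $a_1,a_2,\dots$ near $0$. For unit vectors $m$ near $e_3$, polar coordinates give
$$\int h(x)(m\cdot x-z)^{-2}dx=0\qquad\text{at }z=m\cdot a_j.$$
For almost every $m$ these numbers are distinct, and they accumulate outside the interval $m\cdot K$. The integral is holomorphic in $z$ off that interval, so it vanishes identically. Expanding at infinity gives $\int h(x)(m\cdot x)^ldx=0$ for all $l$. These are homogeneous polynomials in $m$, so all moments of $h$ vanish, and $h=0$. ∎

## 6. Proof of Theorem 3

The directions $\xi$ and $-\xi$ give the same scattering surfaces, with source and detector exchanged. A photon is attenuated differently before and after it scatters, so the two measurements carry different weights. We show that two distinct densities can match both measurements only if they have extra regularity somewhere.

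In this section constants may depend on all fixed choices. We use the earlier estimates on a slightly enlarged convex set, so that they apply to mollified densities.

### Step 1: the exchange detects every difference

*If $g\in C^2$ is supported in $K$ and $I_g(\varepsilon\xi,x)=I_g(-\varepsilon\xi,x)$ for all $(x,\xi)\in K\times S^2$, then $g=0$.*

Write $x=Re\in\operatorname{int}K$ with $|e|=1$. In the interior case take $\xi=e$. Then $\int_R^\varepsilon g(\ell e)\,d\ell=\int_{-\varepsilon}^Rg(\ell e)\,d\ell$, and differentiation in $R$ gives $g(x)=0$.

In the exterior case, differentiate in $\xi$ at $\xi=e$, in a direction $v\perp e$. This gives
$$\Big(\frac\varepsilon{R-\varepsilon}+\frac\varepsilon{R+\varepsilon}\Big)\int_0^R(R-\ell)\,\partial_vg(\ell e)\,d\ell=0.$$
Two derivatives in $R$ give $\partial_vg(x)=0$. So $g$ is radial. It is supported in a half-space, so it vanishes.

### Step 2: local phases

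Call $(x_0,\xi_0)\in\operatorname{int}K\times S^2$ *regular* if $x_0$ is neither parallel nor orthogonal to $\xi_0$. Writing $y=y_\parallel\xi+y_\perp$, we have, as in [WH1],
$$(p^2,\nabla_\xi p^2)=(|y_\perp|^2,-2y_\parallel y_\perp).$$
Where $y_\parallel$ and $y_\perp$ are nonzero, this map of $y$ is a local diffeomorphism and determines $y$ up to sign. Also, $\Phi$ is a function of $p^2$ with nonzero derivative.

So at a regular pair, $x\mapsto(\Phi,\nabla_\xi\Phi)(x,\xi_0)$ is a local diffeomorphism at $x_0$, and $\nabla_\xi\Phi\ne0$. By the half-space condition, this map takes its value at $x_0$ at no other point of the enlarged $K$.

In a chart near $\xi_0$, choose a quadratic $\varphi$ so that $\Theta(x,\xi)=\Phi(x,\xi)+\varphi(\xi)$ has $\nabla_\xi\Theta=0$ and $\nabla_\xi^2\Theta=\mathrm{Id}$ at $(x_0,\xi_0)$. Then $\nabla\varphi(\xi_0)\neq0$. For $x$ in a small neighbourhood $U$ of $x_0$, there is a unique critical point $\xi(x)$ near $\xi_0$. Put
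$$S(x)=\Theta(x,\xi(x)),\qquad\Xi(x)=\big(\xi(x),\Phi(x,\xi(x))\big).$$
Then $\nabla S=\nabla_x\Phi\ne0$. A vector annihilated by $d\Xi$ is annihilated by $d_x\Phi$ and $d_x\nabla_\xi\Phi$, so it is zero. After shrinking $U$, the map $\Xi$ is a diffeomorphism of $U$ onto an open subset of $S^2\times(0,2)$.

### Step 3: testing the data at high frequency

Let $N\to\infty$ and $\delta=N^{-1+1/(40r)}$. For $f\in\mathcal P^r$, let $f_\delta$ be its mollification at scale $\delta$, using a compactly supported kernel whose moments of orders $1,\dots,r-1$ vanish. Then $h=f-f_\delta$ satisfies $\|h\|_\infty\le C\delta^r$.

Call a family $A=A_N$ *admissible* if it is bounded in $C^2$, satisfies $|\partial^jA|\le C_j\delta^{-|j|}$, and is supported in a sufficiently small fixed neighbourhood of $x_0$ in $U$. The family $f_\delta$ obeys the same derivative bounds. Define $\chi(\xi,t)$ by $\chi\circ\Xi=A/c_0$, where
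$$c_0(x)=\frac{2\pi i\,\kappa(0,\Phi)}{|x-s|^2|x-d|^2\sqrt{\det\nabla_\xi^2\Theta}}\bigg|_{\xi=\xi(x)}.$$
With Lebesgue measure in the chart, put
$$\Lambda_\pm(f;A)=N\int e^{iN\varphi(\xi)}\big\langle G(f;\pm\xi),\chi(\xi,t)e^{iNt}\big\rangle\,d\xi,\qquad w_f^\pm(x)=w_f(x,\pm\varepsilon\xi(x)).$$
We claim that
$$\Lambda_\pm(f;A)=\int e^{iNS}A\,w^\pm_{f_\delta}\,(f-f_\delta)\,dx+O(N^{-r-1/40}). \tag{17}$$
Note that $N^{-r-1/40}=N^{-1/20}\delta^r$. Write $G(f)=G(f_\delta)+\int_0^1G'(f_\delta+\alpha h)h\,d\alpha$. There are four contributions.

*(i) The term $G(f_\delta)$.* Choose rotations $R_\xi$, smooth in $\xi$, with $R_\xi\xi_0=\xi$ and $R_{\xi_0}=\mathrm{Id}$. By (1),
$$G(f_\delta;\pm\xi)=G(f_\delta\circ R_\xi;\pm\xi_0).$$
So $\xi$-derivatives fall only on $f_\delta\circ R_\xi$. By (9), a derivative of order $j$ of $G_n$ has total variation on $[0,2]$ at most $C_j(n/\delta)^jC^nn^{-n}$. Since $\nabla\varphi\ne0$ and $N\delta=N^{1/(40r)}$, repeated integration by parts in $\xi$ shows that this term is $O(N^{-\infty})$.

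*(ii) Multiple scattering.* Since $\chi$ is bounded in $C^2$, the function $\chi e^{iNt}$ has $H_t^{-21/20}$ norm $O(N^{-21/20})$. By (8), the contribution is $O(N^{-1/20}\delta^r)$.

*(iii) Single scattering with $h$ at the vertex.* Since $\Phi$ is even in $\xi$, this term is the average in $\alpha$ of
$$N\int h(x)\int e^{iN\Theta}\,\frac{\chi(\xi,\Phi)\,\kappa(0,\Phi)\,w_{f_\delta+\alpha h}(x,\pm s)}{|x-s|^2|x-d|^2}\,d\xi\,dx.$$
The amplitude is bounded in $C^2$. For $x\notin U$, Step 2 and compactness give $|\nabla_\xi\Theta|\ge1/C$ on its support, provided the support of $A$ is small enough. The inner integral is then $O(N^{-2})$.

For $x\in U$, stationary phase evaluates the inner integral as
$$N^{-1}e^{iNS}A\,w^\pm_{f_\delta+\alpha h}+O(N^{-5/4}).$$
A $C^2$ amplitude suffices here. In Morse coordinates, Parseval's identity bounds the remainder for an amplitude $b$ by
$$CN^{-1}\int_{\mathbb R^2}(|\eta|^2/N)^{1/4}|\hat b(\eta)|\,d\eta\le CN^{-5/4}\|b\|_{H^2}.$$
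Finally $w_{f_\delta+\alpha h}=w_{f_\delta}+O(\delta^r)$. This gives the main term of (17), within the stated error.

*(iv) Single scattering with $h$ in the attenuation.* Apply (3). On the support of $\chi(\xi,\Phi)$, the variable $p$ is bounded away from zero, so $|\partial_\ell\Phi|\ge1/C$ by (4). Two integrations by parts in $\ell$ leave an error $O(N^{-2})$ and $N^{-1}$ times a boundary term at $\ell=0$. The $\xi$-integral of that boundary term is of the type in (iii), so it is $O(N^{-1})$. The total contribution is $O(N^{-1}\delta^r)$.

This proves (17).

### Step 4: nonuniqueness forces extra regularity

Fix a countable dense set of regular pairs, and a phase $S$ for each. For each pair also fix a sequence of nonzero smooth bump functions $A_0\ge0$, supported in $U\cap\operatorname{int}K$, whose supports shrink to $x_0$. This gives a countable list of pairs $(S,A_0)$ that does not depend on any density.

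Suppose that $G(f)=G(\tilde f)$ on $S^2\times(0,2)$ and $g=f-\tilde f\ne0$. We have $w_g=w_f/w_{\tilde f}$, and
$$\log w_g(x,s)-\log w_g(x,-s)=\big(\sigma(\Phi)-\sigma(0)\big)\big(I_g(s,x)-I_g(-s,x)\big).$$
By Step 1 and the strict monotonicity of $\sigma$, this is nonzero at one of the chosen regular pairs. So $D=w^+_{g_\delta}-w^-_{g_\delta}$ is bounded away from zero near $x_0$ for large $N$. For some listed $A_0$, the amplitudes
$$A_\pm=\frac{A_0}{D\,w^\pm_{\tilde f_\delta}}$$
are therefore admissible.

Apply (17) to the identity
$$0=\Lambda_+(f;A_+)-\Lambda_+(\tilde f;A_+)-\Lambda_-(f;A_-)+\Lambda_-(\tilde f;A_-).$$
The terms with $\tilde f-\tilde f_\delta$ cancel. Those with $f-f_\delta$ add up to $\int e^{iNS}A_0(f-f_\delta)\,dx$. Since $\nabla S\ne0$, we also have $\int e^{iNS}A_0f_\delta\,dx=O(N^{-\infty})$. Hence, for some integer $j$,
$$\Big|\int e^{iNS}A_0f\,dx\Big|\le jN^{-r-1/40}\qquad\text{for all }N\ge1. \tag{18}$$

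### Step 5: Baire's theorem

For fixed $(S,A_0,j)$, the set $Z$ of $f\in\mathcal P^r$ satisfying (18) is closed.

Suppose that $Z$ had an interior point $f$. After adding a small bump, we may assume that $f>0$ on $\operatorname{supp}A_0$. The functions $N^{-r}A_0\cos(NS)$ are bounded in $C^r$. So for a small fixed $\alpha>0$, the set $Z$ contains $f+\alpha N^{-r}A_0\cos(NS)$ for every $N\geq1$. This perturbation changes the integral in (18) by
$$\alpha N^{-r}\Big(\tfrac12\int A_0^2+o(1)\Big),$$
which contradicts (18) for large $N$.

Thus each of the countably many sets $Z$ is nowhere dense. Let $\mathcal G$ be the complement of their union. It is a dense $G_\delta$ set, and Step 4 shows that it has the required property. ∎

## 7. Limitations

The set $\mathcal G$ constructed above consists of densities that are nowhere $C^{r+1}$ in $\operatorname{int}K$, and Theorem 3 gives no stability estimate. I do not know whether a single scan of arbitrary radius determines every smooth density of arbitrary size.

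The model (1) takes attenuation proportional to electron density, and assumes a point source, a point detector and exact energy resolution. It omits polarization and Doppler broadening. For small $\varepsilon$, the norm in Theorem 1 requires resolving an energy window of width of order $\varepsilon^2$.
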